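\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\,|\,}
\newcommand{\rro}{\boldsymbol{\rho}}
\newcommand{\T}{{\underline T}}
\renewcommand{\S}{{\underline S}}
\newcommand{\D}{{\underline D}}
\newcommand{\U}{{\underline U}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\Sorts}{\mathscr{S}}

\begin{document}

\begin{abstract}
A theorem of Sauer states that an oligomorphic homogeneous structure with free amalgamation is indivisible exactly when the ranks of its types are linearly ordered. We show that this fails for $k$-uniform hypergraphs, for every $k\geq 3$, and replace it by an exact formula. If the structure is \emph{melding}, as every binary structure is, then the big Ramsey degree of a vertex is the number of maximal chains of ranks, and the same formula holds over every finite set of parameters. If it is not melding, then the degrees over finite sets of parameters are unbounded. No restriction is placed on the arities or on the number of forbidden substructures.
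\end{abstract}

\title{Chains of ranks and colourings of homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminaries}\label{sect:prelim}

We use the notation of \cite{Sauer}. This section collects it, together with the notions needed to state the results in Section~\ref{sect:intro}.

All structures are relational, and $\mathrm{M}_{\downarrow X}$ is the structure induced by $\mathrm{M}$ on $X$. A structure is \emph{irreducible} if any two of its elements occur together in a related tuple. Subsets $X$ and $Y$ of a structure are \emph{free over $F$} if $X\cap Y=F$ and every related tuple with entries in $X\cup Y$ lies in $X$ or lies in $Y$. The structure induced on $X\cup Y$ is then the \emph{free amalgam} over $F$ of those induced on $X$ and on $Y$. When we form a free amalgam we tacitly rename the points outside $F$ so that they are distinct.

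Throughout, $\UU$ is a countably infinite homogeneous structure whose age $\mathfrak{A}$ is closed under free amalgams. Its domain is $U$ and its automorphism group is $\G$. The pointwise stabilizer of a finite set $F$ is $\G_F$. A \emph{translate of $A$ over $F$} is a set $g[A]$ with $g\in\G_F$. A \emph{copy} is the image of an embedding of $\UU$ into itself. The structure $\UU$ is \emph{oligomorphic} if $\G$ has finitely many orbits on $n$-tuples for each $n$. The following standard extension property is used constantly.

\begin{fact}\label{fact:ext}
Let $\mathrm{M}$ be a countable structure whose finite induced substructures are in $\mathfrak{A}$. Let $C$ be a copy and let $F\subseteq M\cap C$ be finite with $\mathrm{M}_{\downarrow F}=\UU_{\downarrow F}$. Then $\mathrm{M}$ has an embedding into $C$ which fixes $F$ pointwise.
\end{fact}

A \emph{type} $\T=\langle F\tr x\rangle$ consists of a finite \emph{sockel} $\iota(\T)=F$ and a \emph{typeset} $\sigma(\T)$, the $\G_F$-orbit of a point $x\notin F$. The group $\G$ acts on types in the obvious way. A type $\S$ is a \emph{successor} of $\T$, written $\S\leq\T$, if $\iota(\S)\supseteq\iota(\T)$ and $\sigma(\S)\subseteq\sigma(\T)$. For $X\subseteq U$ let $\rro(X)$ be the age of $\UU_{\downarrow X}$. The \emph{rank} of $\T$ is $\rro(\T)=\rro(\sigma(\T))$. The ranks form a partial order $\RR(\UU)$ under inclusion, and $\UU$ is \emph{rank linear} if this order is linear.

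\subsection{Relative ranks and degrees}

\begin{defin}
For $X\subseteq\sigma(\T)$ let $\rro_\T(X)$ be the set of finite $A\subseteq\sigma(\T)$ which have a translate over $\iota(\T)$ inside $X$. The set $X$ is \emph{full in $\T$} if every finite subset of $\sigma(\T)$ has such a translate. The \emph{relative rank} of $\S\leq\T$ is $\rro_\T(\S)=\rro_\T(\sigma(\S))$. These relative ranks form a partial order $\RR(\T)$ under inclusion. Let $m(\T)\in\omega\cup\{\infty\}$ be its number of maximal chains.
\end{defin}

If $\S\leq\T$ and $X$ is full in $\S$, then $\rro_\T(X)=\rro_\T(\S)$ and $\rro(X)=\rro(\S)$. When $\iota(\T)=\emptyset$, ranks and relative ranks carry the same information, by homogeneity.

\begin{defin}
The structure $\UU$ is \emph{melding} if, whenever $\S\leq\T$, every finite $A\subseteq\sigma(\T)$ with $\UU_{\downarrow A}\in\rro(\S)$ belongs to $\rro_\T(\S)$.
\end{defin}

In the language of \cite{Sauer}, this says that all successors are melding successors.

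\begin{defin}
The \emph{degree} $d(\T)\in\omega\cup\{\infty\}$ is the least $d$ such that, for every colouring of $\sigma(\T)$ with finitely many colours, some copy $C\supseteq\iota(\T)$ has at most $d$ colours on $C\cap\sigma(\T)$.
\end{defin}

If $\G$ is transitive there is a single type $\U$ with empty sockel. Then $d(\U)$ is the \emph{big Ramsey degree of a vertex}, and $\UU$ is \emph{indivisible} if $d(\U)=1$.

\section{Introduction}\label{sect:intro}

Komj\'ath and R\"odl \cite{KR} proved that the triangle-free homogeneous graph is indivisible. El-Zahar and Sauer extended this to the $K_n$-free graphs \cite{EZS1}, and determined which homogeneous directed graphs with forbidden tournaments are indivisible \cite{EZS2,EZS4}. In \cite{SaCan} Sauer computed the degree of a vertex for finite binary languages with finitely many forbidden irreducible structures, leaving the case of infinitely many incomplete. The count by maximal chains of ranks goes back to that paper. Under the same two finiteness assumptions all big Ramsey degrees are now known \cite{Balko}.

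For higher arities the reference result has been \cite[Theorem 2.1]{Sauer}. It asserts that an oligomorphic free amalgamation homogeneous structure is indivisible if and only if it is rank linear, and it is quoted in this form in \cite{Dobrinen,Liao}. Recently Hu \cite{Hu} constructed a finitely constrained ternary structure in which a vertex has infinite degree, using large antichains of ranks.

It is natural to expect that the degree of a vertex always equals the number of maximal chains of ranks. Our main result determines exactly when this formula holds for all types.

\begin{thm}\label{thm:main}
Let $\UU$ be a countable, oligomorphic, free amalgamation homogeneous structure.
\begin{enumerate}
\item If $\UU$ is melding then, for every type $\T$, the degree $d(\T)$ is the number of maximal chains of $\{\rr\in\RR(\UU)\mid \rr\subseteq\rro(\T)\}$.
\item If $\UU$ is not melding then the degrees of its types are unbounded.
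\end{enumerate}
In particular, if $\G$ is transitive and $\RR(\UU)$ has $m\in\omega\cup\{\infty\}$ maximal chains, then
\[
\sup_{\T}d(\T)=
\begin{cases}
d(\U)=m&\text{if $\UU$ is melding,}\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{thm}

Every binary structure is melding, and so are many others (Lemma~\ref{lem:meldex}). Thus Theorem~\ref{thm:main} gives the exact degree of a vertex in every finite binary language with an arbitrary set of forbidden irreducible structures, which settles the case left open in \cite{SaCan}. Degree one gives a criterion valid in all arities.

\begin{cor}\label{cor:main}
If $\UU$ is oligomorphic and $\G$ is transitive, the following are equivalent.
\begin{enumerate}
\item $d(\T)=1$ for every type $\T$.
\item $\UU$ is rank linear and melding.
\item $\RR(\T)$ is linearly ordered for every type $\T$.
\end{enumerate}
\end{cor}

The lower bound needs neither of the two hypotheses. It strengthens the necessary condition of \cite[Theorem 2.3]{Sauer}, and also the antichain bound of \cite{SaCan} used in \cite{Hu}.

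\begin{thm}\label{thm:lower}
In every countable free amalgamation homogeneous structure, $d(\T)\geq m(\T)$ for every type $\T$.
\end{thm}

Melding is not a hypothesis of \cite[Theorem 2.1]{Sauer}, and \emph{without it that theorem is false}. Counterexamples occur among the hypergraphs asserted to be indivisible in \cite[Theorem 2.5]{Sauer}.

\begin{thm}\label{thm:hyper}
Let $k\geq3$ and $n\geq3k$. The homogeneous $k$-uniform hypergraph which omits all irreducible hypergraphs on $n$ or more vertices is rank linear, but it is not indivisible.
\end{thm}

An oligomorphic structure with a single rank is indivisible; this is \cite[Theorem 2.6]{Sauer}, whose proof is unaffected. With two ranks the failure can already be as large as possible.

\begin{thm}\label{thm:tworanks}
There is a transitive free amalgamation homogeneous structure in a finite language of maximal arity three, with finitely many forbidden structures on at most four points, which has exactly two ranks, one contained in the other, and in which a vertex has infinite degree.
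\end{thm}

The same argument gives a negative answer to a question of Aranda et al.\ \cite{Aranda}; see Remark~\ref{rem:aranda}. The other hypothesis of Theorem~\ref{thm:main} is needed too.

\begin{thm}\label{thm:inflang}
There is a transitive, rank linear, free amalgamation homogeneous structure in a countable binary language in which a vertex has infinite degree.
\end{thm}

We do not determine the single number $d(\U)$ for structures which are not melding. It can be $1$ (Example~\ref{ex:k4minus}). Theorem~\ref{thm:tworanks} and the triangle-free graph show that it is not a function of the partial order $\RR(\UU)$.

\section{A guide towards the proofs}\label{sect:guide}

As in \cite{Sauer}, a copy with few colours is built one point at a time. For the points not yet placed we reserve types in which the desired colours remain available. Before a new point is placed, the reserved types are restricted to the ranks which that point will force. This adds auxiliary parameters, and the unplaced points must be moved into the restricted types while all earlier parameters stay fixed. Melding is exactly what permits this move. Section~\ref{sect:partition} finds the reserved types and Section~\ref{sect:constr} carries out the construction.

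A relation of arity three can link two unplaced points to an earlier parameter. An auxiliary parameter may prohibit such links without lowering the rank any further, and the counterexamples exploit this. The corresponding gap in \cite{Sauer} is in the last case of the proof of Lemma~5.2 there. That case invokes Lemma~4.2 of \cite{Sauer}, which requires a translate over the common sockel, when only membership in a rank is known. Our proofs do not depend on that part of \cite{Sauer}.

\section{Types and copies}\label{sect:types}

\begin{lem}\label{lem:join}
Let $\T$ be a type with sockel $F$.
\begin{enumerate}
\item For every finite $E\supseteq F$ there is a unique $\S\leq\T$ with sockel $E$, the \emph{free successor}, such that $E$ and $F\cup\{z\}$ are free over $F$ for $z\in\sigma(\S)$. Its typeset is full in $\T$. In particular $\sigma(\T)$ is infinite.
\item Let $\S_1,\S_2\leq\T$ have sockels $E_1,E_2$ which are free over $F$. There is a unique common successor $\S_1\sqcap\S_2$ with sockel $E_1\cup E_2$, the \emph{join}, such that $E_1\cup\{z\}$ and $E_2\cup\{z\}$ are free over $F\cup\{z\}$ for all $z$ in its typeset. Moreover
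\[
\rro_\T(\S_1\sqcap\S_2)=\rro_\T(\S_1)\cap\rro_\T(\S_2).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the description determines the structure on the sockel together with $z$, which gives uniqueness. For (1), let $A\subseteq\sigma(\T)$ be finite and embed the free amalgam of $E$ and $F\cup A$ over $F$ into $\UU$, fixing $E$.

For (2), let $A$ be in both relative ranks. For $i=1,2$, a translate of $A$ in $\sigma(\S_i)$ gives a structure on $E_i\cup A$, and these two structures agree on $F\cup A$. Their free amalgam over $F\cup A$ agrees with $\UU$ on $E_1\cup E_2$. Embed it, fixing $E_1\cup E_2$. Every point of the image of $A$ has the required description. Singletons $A$ give existence, and general $A$ give one inclusion. The other inclusion is clear.
\end{proof}

\begin{lem}\label{lem:restr}
Let $\S,\S'\leq\T$ and let $C\supseteq\iota(\S)$ be a copy. There is $g\in\G_{\iota(\T)}$ such that $\S\sqcap g[\S']$ is defined and has its sockel in $C$. If $\rro_\T(\S')\subseteq\rro_\T(\S)$, this join has relative rank $\rro_\T(\S')$.
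\end{lem}
\begin{proof}
Embed the free amalgam of $\iota(\S)$ and $\iota(\S')$ over $\iota(\T)$ into $C$, fixing $\iota(\S)$. Homogeneity gives $g$. Now apply Lemma~\ref{lem:join}.
\end{proof}

\begin{lem}\label{lem:iso}
If $\UU$ is melding then $\rro_\T(\S)\mapsto\rro(\S)$ is an order isomorphism of $\RR(\T)$ onto $\{\rr\in\RR(\UU)\mid\rr\subseteq\rro(\T)\}$.
\end{lem}
\begin{proof}
The relative rank always determines the rank, and melding gives the converse. Both passages preserve inclusion. If $\rro(\S')\subseteq\rro(\T)$, then $\S'$ and $\T$ are successors of one type with empty sockel. Lemma~\ref{lem:restr}, applied over that type, yields a successor of $\T$ of rank $\rro(\S')$.
\end{proof}

A structure is \emph{$3$-irreducible} if any three of its elements occur together in a related tuple.

\begin{lem}\label{lem:meldex}
Suppose that $\mathfrak{A}$ is defined by a condition on the reduct to the relations of arity at most two, together with the omission of some $3$-irreducible structures. Then $\UU$ is melding. In particular every binary $\UU$ is melding.
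\end{lem}
\begin{proof}
Let $\S\leq\T$ have sockels $E\supseteq F$. Let $A\subseteq\sigma(\T)$ be finite and isomorphic to $A^*\subseteq\sigma(\S)$. By Lemma~\ref{lem:join} we may assume $A\cap E=\emptyset$. Define a structure on $E\cup A$ as follows. Keep the structures on $E$ and on $F\cup A$, attach each $a\in A$ to $E$ as $\S$ prescribes, and add no other tuples.

Its binary reduct is isomorphic to that of $E\cup A^*$. No related tuple contains a point of $E\setminus F$ and two points of $A$. So each $3$-irreducible subset lies in $F\cup A$ or in some $E\cup\{a\}$. Hence the structure is in $\mathfrak{A}$, and we embed it fixing $E$.
\end{proof}

\subsection{Shrinking copies}

\begin{lem}\label{lem:freecopy}
Let $C$ be a copy and $F\subseteq E\subseteq C$ with $E$ finite. There is a copy $C'\subseteq C$ such that $C'$ and $E$ are free over $F$.
\end{lem}
\begin{proof}
Embed the free amalgam of $C$ and $E$ over $F$ into $C$, fixing $E$.
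\end{proof}

The next lemma is a form of the weak indivisibility argument of \cite{EZS3} and \cite[Section 9]{Sauer}.

\begin{lem}\label{lem:avoid}
Let $F=\iota(\T)$, let $C\supseteq F$ be a copy and let $X\subseteq\sigma(\T)$. If $X$ meets every copy $C'$ with $F\subseteq C'\subseteq C$, then $X\cap C'$ is full in $\T$ for every such $C'$.
\end{lem}
\begin{proof}
We show by induction on $|A|$ that each finite $A\subseteq\sigma(\T)$ has a translate over $F$ in every such set $X\cap C'$. Fix $C'$. There is $\S\leq\T$ with $\iota(\S)\subseteq C'$ and $\sigma(\S)\cap C'\subseteq X$. Otherwise we could embed $\UU$ point by point into $C'\setminus X$, fixing $F$.

Let $a\in A$, and choose a copy $C''\subseteq C'$ free from $\iota(\S)$ over $F$. By induction there is $g\in\G_F$ with $A':=g[A\setminus\{a\}]\subseteq X\cap C''$. The join of $\S$ and $\langle F\cup A'\tr g(a)\rangle$ has its sockel in $C'$, so its typeset contains some $z\in C'$. Then $A'\cup\{z\}\subseteq X\cap C'$ is a translate of $A$ over $F$.
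\end{proof}

\begin{defin}
Given a finite partition of $\sigma(\T)$, a copy $C\supseteq\iota(\T)$ is \emph{normal} if each block which meets $C$ has a full intersection with every copy $C'$ such that $\iota(\T)\subseteq C'\subseteq C$.
\end{defin}

\begin{cor}\label{cor:normal}
Every copy containing $\iota(\T)$ contains a normal copy.
\end{cor}
\begin{proof}
Among its subcopies containing $\iota(\T)$, take one which meets the fewest blocks, and apply Lemma~\ref{lem:avoid}.
\end{proof}

\section{A vertex partition theorem}\label{sect:partition}

This section is purely order theoretic. A \emph{ranked system} consists of a partial order $\Sorts$ of \emph{sorts}, a partial order $\RR$, and an order preserving map $\rro:\Sorts\to\RR$. We require that for every sort $\S$ and every $\rr\leq\rro(\S)$ there is $\S'\leq\S$ with $\rro(\S')=\rr$. Such an $\S'$ is an \emph{$\rr$-restriction} of $\S$. It is a \emph{refinement} if $\rr=\rro(\S)$.

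\begin{defin}
A set $\VV\subseteq\Sorts$ is \emph{constructive} if, for every $\S\in\VV$, it contains all refinements of $\S$ and, for each $\rr\leq\rro(\S)$, at least one $\rr$-restriction of $\S$.
\end{defin}

Unions of constructive sets are constructive, and so is the set of all sorts below a given sort. A constructive set is itself a ranked system, and its constructive subsets are constructive in $\Sorts$.

The following lemma is essentially the partition theorem of \cite[Section 7]{Sauer}; compare the game in \cite{EZS4}. We give a proof which avoids ordinal labels.

\begin{lem}\label{lem:linear}
Let $\RR$ be linear and let $\Sorts=\mathscr{Q}_1\cup\dots\cup\mathscr{Q}_N$ with each $\mathscr{Q}_j$ upward closed. Then every sort has a refinement which lies in a constructive subset of some $\mathscr{Q}_j$.
\end{lem}
\begin{proof}
By induction it suffices to treat $N=2$. Let $\VV$ be the largest constructive subset of $\mathscr{Q}_1$, and let $\WW$ be the set of sorts with no refinement in $\VV$. We show that $\WW$ is a constructive subset of $\mathscr{Q}_2$.

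If $\S\notin\mathscr{Q}_2$, then all sorts below $\S$ are in $\mathscr{Q}_1$, so $\S\in\VV$. Hence $\WW\subseteq\mathscr{Q}_2$. Clearly $\WW$ is closed under refinements. Suppose that $\S\in\WW$ has no $\rr$-restriction in $\WW$, where $\rr\leq\rro(\S)$. Put
\[
\mathscr{X}=\{\S'\leq\S\mid\rro(\S')\geq\rr\}.
\]
Each $\S'\in\mathscr{X}$ has an $\rr$-restriction, and this has a refinement $\S''\in\VV$. Thus $\S'\in\mathscr{Q}_1$. Let $\rr'\leq\rro(\S')$. If $\rr'\geq\rr$, all $\rr'$-restrictions of $\S'$ are in $\mathscr{X}$. Otherwise $\rr'<\rr$, and $\S''$ has an $\rr'$-restriction in $\VV$. So $\VV\cup\mathscr{X}$ is a constructive subset of $\mathscr{Q}_1$. This gives $\S\in\VV$, a contradiction.
\end{proof}

Now let $\Gamma$ be a finite set of colours. Suppose that each sort $\S$ carries a nonempty set $\chi(\S)\subseteq\Gamma$, with $\chi(\S')\subseteq\chi(\S)$ whenever $\S'\leq\S$. For $K\subseteq\Gamma$ let $\VV_K$ be the largest constructive set all of whose members $\S$ satisfy $\chi(\S)\cap K\neq\emptyset$. It increases with $K$. Let $\mu(\rr)$ be the number of maximal chains of $\RR_{\leq\rr}$.

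\begin{thm}\label{thm:partition}
If $\mu(\rro(\S))=m$ is finite, then $\S$ has a refinement in $\VV_K$ for some $K$ with $|K|\leq m$.
\end{thm}
\begin{proof}
We use induction on $m$, and may assume that $\S$ and $\rro(\S)$ are the largest elements of $\Sorts$ and $\RR$. If $m=1$ then $\RR$ is linear. Apply Lemma~\ref{lem:linear} to the sets $\{\S'\mid\gamma\in\chi(\S')\}$ for $\gamma\in\Gamma$.

Let $m>1$. For $\rr\leq\rr'$, adjoining a fixed maximal chain of the interval $[\rr,\rr']$ maps the maximal chains of $\RR_{\leq\rr}$ injectively to those of $\RR_{\leq\rr'}$. So $\mu$ is monotone, and if $\mu(\rr)=m$ then $\rr$ lies on every maximal chain of $\RR$. Hence $I=\{\rr\mid\mu(\rr)=m\}$ is a chain which lies entirely above $J=\RR\setminus I$. The set $J$ is nonempty and has exactly $m$ maximal chains.

Let $J_1,\dots,J_l$ be the distinct downward closures of the maximal chains of $J$, and let $m_i$ of these chains have downward closure $J_i$. The sets $J_i$ are directed, they cover $J$, and $\sum_i m_i=m$. We claim that
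\begin{equation}\label{eq:mu}
\mu(\rr)\leq m_i\qquad\text{for all }\rr\in J_i .
\end{equation}
Indeed, take a maximal chain $c$ with downward closure $J_i$, and $\rr'\in c$ above $\rr$. Replacing the part of $c$ below $\rr'$ by any maximal chain of $\RR_{\leq\rr'}$ gives a maximal chain of $J$ with the same downward closure. So $\mu(\rr)\leq\mu(\rr')\leq m_i$.

The sorts with rank in $I$ form a ranked system $\Sorts_I$ over $I$. For $|K|\leq m$ let $\mathscr{Q}_K$ consist of those $\S'\in\Sorts_I$ which have an $\rr$-restriction in $\VV_K$ for every $\rr\in J$. These sets are upward closed. We show that they cover $\Sorts_I$.

Fix $\S'\in\Sorts_I$ and $i$. Say that $K$ \emph{serves} $\rr$ if $\S'$ has an $\rr$-restriction in $\VV_K$. Every $\rr\in J_i$ has $\mu(\rr)<m$, so by induction and \eqref{eq:mu} it is served by a set of size at most $m_i$. A set which serves $\rr$ serves all smaller ranks. As $J_i$ is directed and $\Gamma$ is finite, one set $K_i$ of size at most $m_i$ serves all of $J_i$. Thus $\S'\in\mathscr{Q}_K$ for $K=K_1\cup\dots\cup K_l$.

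By Lemma~\ref{lem:linear}, some $\mathscr{Q}_K$ has a subset $\WW$ which is constructive in $\Sorts_I$ and contains a refinement of $\S$. Then $\WW\cup\VV_K$ is constructive in $\Sorts$. Each member of $\WW$ lies above a member of $\VV_K$, so it carries a colour in $K$. Therefore $\WW\subseteq\VV_K$.
\end{proof}

\section{Constructing a copy with few colours}\label{sect:constr}

In this section $\UU$ is oligomorphic and melding.

\begin{lem}\label{lem:move}
Let $\S'\leq\S$ have sockels $E'\supseteq E$. Let $M\subseteq U\setminus E$, and let $X\subseteq M\cap\sigma(\S)$ satisfy $\rro(X)\subseteq\rro(\S')$. There is an embedding $h$ of $\UU_{\downarrow E\cup M}$ into $\UU$, fixing $E$, such that $h[X]\subseteq\sigma(\S')$, $h[M]\cap E'=\emptyset$, and the sets $E'\cup h[X]$ and $E\cup h[M]$ are free over $E\cup h[X]$.

In particular, for $w\in M\setminus X$ the type $\langle E'\tr h(w)\rangle$ is the free successor of $\langle E\tr w\rangle$.
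\end{lem}
\begin{proof}
By melding, each finite subset of $X$ has a translate over $E$ in $\sigma(\S')$. The group $\G_{E'}$ has finitely many orbits on tuples of each length. So K\"onig's lemma gives a structure on the disjoint union of $E'$ and $X$ with these properties: its finite parts are in $\mathfrak{A}$, it agrees with $\UU$ on $E'$ and on $E\cup X$, and each point of $X$ is attached to $E'$ as $\S'$ prescribes. Form its free amalgam with $E\cup M$ over $E\cup X$, and embed the result fixing $E'$.
\end{proof}

\begin{thm}\label{thm:upper}
For every type $\T$ we have $d(\T)\leq m(\T)$.
\end{thm}
\begin{proof}
Assume that $m(\T)$ is finite, and fix a finite colouring of $\sigma(\T)$. By Lemmas \ref{lem:restr} and \ref{lem:iso}, the successors of $\T$ with their ranks form a ranked system over a partial order isomorphic to $\RR(\T)$. Let $\chi(\S)$ be the set of colours on $\sigma(\S)$. Theorem~\ref{thm:partition} gives a set $K$ of at most $m(\T)$ colours such that $\VV=\VV_K$ contains a refinement $\T'$ of $\T$. Free successors are refinements, so $\VV$ is closed under them.

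Let $F=\iota(\T)$, enumerate $U\setminus F$ as $u_0,u_1,\dots$, and put $U_n=F\cup\{u_i\mid i<n\}$. An \emph{$n$-approximation} is a pair $(e,E)$ where $e$ is an embedding of $\UU$ into itself fixing $F$, the set $E$ is finite, $E\cap e[U]=e[U_n]$, and
\[
\langle E\tr e(u)\rangle\in\VV\qquad\text{for all }u\in\sigma(\T)\setminus U_n .
\]
Lemma~\ref{lem:move}, applied to $\T'\leq\T$ with $M=U\setminus F$ and $X=\sigma(\T)$, gives a $0$-approximation.

Let $(e,E)$ be an $n$-approximation, and put $x=e(u_n)$ and $M=e[U\setminus U_n]$. Let $\D_1,\dots,\D_l$ be the successors of $\T$ with sockel $E\cup\{x\}$ whose typesets meet $M$, and put $X_i=M\cap\sigma(\D_i)$. The type $\S_i\geq\D_i$ with sockel $E$ belongs to $\VV$.

Starting from $E_0=E$, we apply Lemma~\ref{lem:move} $l$ times, each time to the current images of $M$ and $X_i$. Before step $i$, the image of $X_i$ lies in the typeset of the free successor of $\S_i$ with sockel $E_{i-1}$. This type is in $\VV$, so it has a $\rro(\D_i)$-restriction in $\VV$, with sockel $E_i$ say. We move $X_i$ into that restriction. The types of all other points of $M$ are replaced by free successors. In the end we have $E'=E_l$ and an embedding $h$ of $E\cup M$, fixing $E$, with $h[M]\cap E'=\emptyset$ and:
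\begin{enumerate}
\item[(a)] $h[X_i]\subseteq\sigma(\S_i')$ for some $\S'_i\in\VV$ with $\S'_i\leq\S_i$, sockel $E'$ and rank $\rro(\D_i)$;
\item[(b)] no related tuple in $E'\cup h[M]$ contains both $h(x)$ and a point of $E'\setminus E$.
\end{enumerate}
Item (b) holds because $x$ lies in no $X_i$.

If $u_n\in\sigma(\T)$, then by (b) the type $\langle E'\tr h(x)\rangle$ is the free successor of $\langle E\tr x\rangle$, so it is in $\VV$. After composing $h$ with an element of $\G_{E'}$, we may then assume that $x'=h(x)$ has a colour in $K$. This preserves (a) and (b).

Let $w\in X_i$. The type $\D'_i=\langle E\cup\{x'\}\tr h(w)\rangle$ is an image of $\D_i$ under $\G_E$, so it has the same rank as $\S'_i$. By melding, $\D'_i$ and $\S'_i$ have the same relative rank over $\S_i$. By (b), $\langle E'\cup\{x'\}\tr h(w)\rangle$ is their join. By Lemma~\ref{lem:join} it is therefore a refinement of $\S'_i$, and so it lies in $\VV$. Thus $(h\circ e,E'\cup\{x'\})$ is an $(n+1)$-approximation, and $h\circ e$ agrees with $e$ on $U_n$.

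The pointwise limit $f$ of these embeddings is an embedding which fixes $F$. Every point of $f[U]\cap\sigma(\T)=f[\sigma(\T)]$ has a colour in $K$.
\end{proof}

\section{Necessary conditions}\label{sect:necess}

From now on $U=\omega$, and a number $t$ is identified with $\{0,\dots,t-1\}$.

\subsection{Proof of Theorem \ref{thm:lower}}
Let $F=\iota(\T)$, and take $n$ distinct maximal chains of $\RR(\T)$. The union of two of them is not a chain. So they have finite nonempty subchains $c_1,\dots,c_n$ such that $c_i\cup c_j$ is not a chain for $i\neq j$. For each $\rr\in\bigcup_ic_i$ fix $\S_\rr\leq\T$ of relative rank $\rr$. Let $\Sorts_t$ be the set of types $g[\S_\rr]$, with $g\in\G_F$, whose sockel is contained in $t$. It is finite, because $g[\S_\rr]$ is determined by $\rr$ and the restriction of $g$ to $\iota(\S_\rr)$.

Say that $u\in\sigma(\T)$ \emph{passes} $\rr$ if, for some $t$, the set
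\[
\{\rro_\T(\S)\mid \S\in\Sorts_t,\ u\in\sigma(\S)\}
\]
has least element $\rr$. These sets increase with $t$, so the relative ranks passed by $u$ form a chain. Hence $u$ passes all members of $c_i$ for at most one $i$. Give $u$ that colour $i$, or colour $1$ if there is none.

Let $C_0\supseteq F$ be a copy and $c_i=\{\rr_1\supset\dots\supset\rr_l\}$. Starting from $\T_0=\T$, we define $\T_j\leq\T_{j-1}$ of relative rank $\rr_j$ and copies $C_j\subseteq C_{j-1}$ containing $\iota(\T_j)$. By Lemma~\ref{lem:restr} choose $\T_j=\T_{j-1}\sqcap g[\S_{\rr_j}]$ with sockel in $C_{j-1}$. Choose $t\supseteq\iota(\T_j)$. Partition $\sigma(\T_j)$ according to membership in the typesets of the types in $\Sorts_t$, and let $C_j\subseteq C_{j-1}$ be normal for this partition.

The block of any $u\in C_j\cap\sigma(\T_j)$ is full in $\T_j$. So every $\S\in\Sorts_t$ with $u\in\sigma(\S)$ has $\rro_\T(\S)\supseteq\rr_j$. Equality holds for $\S=g[\S_{\rr_j}]$, and thus $u$ passes $\rr_j$. Consequently every point of $C_l\cap\sigma(\T_l)$ has colour $i$. All $n$ colours therefore occur in $C_0$. \qed

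\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:antichain}
If $\UU$ is not melding then, for every $n\geq2$, some $\RR(\T')$ contains an antichain of size $n$.
\end{lem}
\begin{proof}
Take $\S\leq\T$ with sockels $E\supseteq F$, and a finite $A\subseteq\sigma(\T)$ which is isomorphic to some $A^*\subseteq\sigma(\S)$ but is not in $\rro_\T(\S)$. Fix $z\in\sigma(\S)$. Choose $g_1,\dots,g_n\in\G_{\{z\}}$ so that the sets $g_i[E]\cup\{z\}$ form a free amalgam over $\{z\}$. Put $E_i=g_i[E]$, $F_i=g_i[F]$, $F'=\bigcup_iF_i$, and
\[
\T'=\langle F'\tr z\rangle,\qquad \S_i=\langle F'\cup E_i\tr z\rangle .
\]

Fix $j$. Attach a set isomorphic to $A$ to $F_j$ as $A$ is attached to $F$. For each $i\neq j$, attach the same set to $E_i$ as $A^*$ is attached to $E$. Take the free amalgam of these structures over that set, and embed it fixing $F_j\cup\bigcup_{i\neq j}E_i$. The image $A_j$ of the set lies in $\sigma(\S_i)$ for all $i\neq j$. If $A_j$ had a translate over $F'$ in $\sigma(\S_j)$, then $g_j^{-1}$ would carry it to a translate of $A$ over $F$ in $\sigma(\S)$. So $A_j\in\rro_{\T'}(\S_i)$ exactly when $i\neq j$, and the $n$ relative ranks are pairwise incomparable.
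\end{proof}

Part (1) of Theorem~\ref{thm:main} follows from Theorems \ref{thm:lower} and \ref{thm:upper} and Lemma~\ref{lem:iso}. Part (2) follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:antichain}. The displayed formula follows because $\rro(\U)$ is the largest rank, and the number of maximal chains below a rank is monotone in that rank.

In Corollary~\ref{cor:main}, (2) implies (1) by Theorem~\ref{thm:main}, and (1) implies (3) by Theorem~\ref{thm:lower}. Finally (3) implies (2), by taking $\T=\U$ and by Lemma~\ref{lem:antichain}. \qed

\section{Examples}\label{sect:examples}

Let $\UU$ be oligomorphic and $\iota(\T)\subseteq t$. Partition $\sigma(\T)$ into its singletons below $t$ and the typesets of the successors of $\T$ with sockel $t$. Call a copy \emph{$t$-normal for $\T$} if it is normal for this finite partition. Singletons are not full. So if $C$ is $t$-normal for $\T$, then
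\begin{equation}\label{eq:normal}
u\geq t\ \text{ and }\ \sigma\langle t\tr u\rangle\cap C\text{ is full in }\T,\qquad\text{for all }u\in C\cap\sigma(\T).
\end{equation}

\subsection{Proof of Theorem \ref{thm:hyper}}
An irreducible subset of a free amalgam lies in one of the factors, so the age has free amalgamation. Define the \emph{weight} $w(\T)$ of $\T=\langle F\tr x\rangle$ as the largest size of a set $X\subseteq F$ for which $X\cup\{x\}$ is irreducible.

\smallskip\noindent
\emph{The ranks.} We claim that a finite hypergraph $\mathrm{A}$ is in $\rro(\T)$ if and only if all its irreducible subsets have size less than $n-w(\T)$. If $Y\subseteq\sigma(\T)$ and $X\cup\{x\}$ are irreducible, with $X\subseteq F$ and $Y\neq\emptyset$, then $X\cup Y$ is irreducible. This gives one direction. Conversely, attach every point of $A$ to $F$ like $x$, with no edge which meets $F$ and contains two points of $A$. Suppose that $X\cup Y$ is irreducible, where $X\subseteq F$ and $\emptyset\neq Y\subseteq A$. Then $Y$ and $X\cup\{x\}$ are irreducible, so $|X|+|Y|<n$. Thus the resulting hypergraph is in the age, and Fact~\ref{fact:ext} applies. The claim shows that $\UU$ is rank linear.

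For $t\leq u$ write $w(u,t)=w(\langle t\tr u\rangle)$. This is nondecreasing in $t$. If $w(\T)<2k$, then $\rro(\T)$ contains the complete hypergraph on $n-w(\T)-1\geq k$ vertices, and no type of larger weight has this property. So \eqref{eq:normal} gives:
\begin{itemize}
\item[$(*)$] If $w(\T)<2k$ and $C$ is $t$-normal for $\T$, then $w(u,t)=w(\T)$ for all $u\in C\cap\sigma(\T)$.
\end{itemize}

\smallskip\noindent
\emph{The colouring.} A set $B$ is \emph{early} for $u$ if $B\cup\{u\}$ is an edge and $B\subseteq s$ for some $s\leq u$ with $w(u,s)<k$. Colour $u$ red if there are $t\leq u$ and $Y\subseteq t$ such that
\begin{itemize}
\item $w(u,t)<2k$ and $Y\cup\{u\}$ is an edge, and
\item $B\cup\{y\}$ is an edge for every $y\in Y$ and every $B$ which is early for $u$.
\end{itemize}
Colour all other points blue.

\smallskip\noindent
\emph{Every copy $C$ has a red point.} Choose an edge $W\subseteq C$. Let $\T=\langle W\tr x\rangle$ with $W\cup\{x\}$ complete, so that $w(\T)=k$. Take $s\supseteq W$, and shrink $C$ so that it is $s$-normal for $\T$. Let $P_1,\dots,P_l$ be the typesets with sockel $s$ which meet $C\cap\sigma(\T)$. By Lemma~\ref{lem:freecopy} and normality, we can successively choose sets $Y_j\subseteq P_j\cap C$ of size $k-1$ such that $W\cup Y_j$ and $W\cup Y_1\cup\dots\cup Y_{j-1}$ are free over $W$.

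Extend $\T$ to the sockel $W\cup\bigcup_jY_j$ by adding the edges $Y_j\cup\{x\}$ and no others. An irreducible subset meets at most one $Y_j$, so it has at most $2k$ points. We therefore obtain a type $\S$, and $w(\S)<2k$. Take $t\supseteq\iota(\S)$, a copy $C'\subseteq C$ which is $t$-normal for $\S$, and $u\in C'\cap\sigma(\S)$. By $(*)$ we have $w(u,t)<2k$. Let $u\in P_j$. Since $w(u,s)\geq k$, every early set for $u$ is contained in $s$. The points of $Y_j$ have the same type as $u$ over $s$. Hence $t$ and $Y_j$ witness that $u$ is red.

\smallskip\noindent
\emph{Every copy $C$ has a blue point.} Choose $B\subseteq C$ of size $k-1$. Let $\T=\langle B\tr x\rangle$ with $B\cup\{x\}$ an edge. Take $s\supseteq B$, and shrink $C$ so that it is $s$-normal for $\T$. By $(*)$, the set $B$ is early for every point of $C\cap\sigma(\T)$.

Choose a complete $W\subseteq C$ of size $2k$ such that $B$ and $W$ are free over $\emptyset$. Extend $\T$ to $\S=\langle B\cup W\tr x\rangle$ by making $W\cup\{x\}$ complete and adding no other edges. This is a type because $2k+1<n$, and its weight is $2k$. Take $t\supseteq B\cup W$ and a copy $C'\subseteq C$ which is $t$-normal for $\S$.

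Fix $B'\subseteq B$ of size $k-2$. It is nonempty because $k\geq3$. Take a set $Z$ of $n-2k+2$ new points, each attached to $B\cup W$ like $x$, and add the edges $B'\cup\{z,z'\}$ for distinct $z,z'\in Z$. An irreducible subset which meets $B$ misses $W$, so it has at most $n-k+1$ points. One which misses $B$ contains at most one point of $Z$, so it has at most $2k+1$ points. This hypergraph is therefore in the age. By \eqref{eq:normal} we may assume that $Z\subseteq C'$ and that all points of $Z$ lie in one typeset with sockel $t$.

Suppose that $z\in Z$ is red, with witnesses $t'$ and $Y$. From $w(z,t')<2k\leq w(z,t)$ we get $Y\subseteq t$. So $Y\cup\{z'\}$ is an edge for every $z'\in Z$. As $B$ is early for $z$, the set $B\cup\{y\}$ is an edge for every $y\in Y$. Hence $B$, $Y$ and $Z$ are pairwise disjoint. These edges, together with the edges $B\cup\{z'\}$ and $B'\cup\{z',z''\}$, cover all pairs of $B\cup Y\cup Z$. This set is thus irreducible and has $2(k-1)+(n-2k+2)=n$ points, a contradiction. So $z$ is blue. \qed

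\subsection{Proof of Theorem \ref{thm:tworanks}}
The language has binary symbols $P,Q,D$ and a ternary symbol $R$. Related tuples have distinct entries. The age is given by three conditions.
\begin{enumerate}
\item[(i)] $D$ is a triangle-free graph.
\item[(ii)] At most one of $P(x,y)$, $P(y,x)$, $Q(x,y)$, $Q(y,x)$ holds.
\item[(iii)] There are no $b,y,u,v$ with all of $P(b,y)$, $P(b,u)$, $P(b,v)$, $P(u,v)$, $Q(y,u)$, $Q(y,v)$ and $R(b,u,v)$.
\end{enumerate}
The forbidden structures are irreducible and have at most four points.

\smallskip\noindent
\emph{The ranks.} Let $\T=\langle F\tr x\rangle$ and $\mathrm{A}\in\mathfrak{A}$. Attach every point of $A$ to $F$ like $x$, with no tuple which meets $F$ and contains two points of $A$. Condition (ii) holds. A violation of (iii) must meet $F$ and have two points in $A$. The set $\{b,u,v\}$ lies in $A$ or has at most one point in $A$.

In the first case $y\in F$, and $P(b,y)$ gives $P(u,y)$. In the second case $A$ contains $y$ and exactly one of $b,u,v$, which gives $P(y,u)$, $P(y,v)$ or $P(u,y)$ respectively. Each of these contradicts (ii). Finally, (i) fails exactly when $x$ has a $D$-neighbour in $F$ and $\mathrm{A}$ has a $D$-edge. So there are two ranks: $\mathfrak{A}$, and the class of its members without $D$-edges.

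\smallskip\noindent
\emph{The colouring.} We count oscillations, an idea due to Todor\v{c}evi\'c \cite{Tod} and used for big Ramsey degrees in \cite{HKTZ}. Let $g_u(t)$ be the least $y$ such that $Q(y,u)$ holds and $P(b,y)$ holds for all $b<t$ with $P(b,u)$. Put $g_u(t)=\infty$ if there is no such $y$. The function $f_u(t)=\max\{t+1,g_u(t)\}$, with $f_u(\infty)=\infty$, is nondecreasing. Let $\delta(u)$ be the least $D$-neighbour of $u$, and let $\nu(u)$ be the least $j$ for which the iterate $f_u^{\,j}(0)$ exceeds $\delta(u)$.

Consider a type $\T=\langle F\tr x\rangle$ with no $R$-tuple in $F\cup\{x\}$. Call $b\in F$ \emph{live} if $P(b,x)$ holds and no $y\in F$ satisfies both $P(b,y)$ and $Q(y,x)$. Then $\sigma(\T)$ contains points $u',v'$ with $P(u',v')$ and $R(b,u',v')$. By \eqref{eq:normal} and (iii) we get:
\begin{itemize}
\item[$(**)$] If $b$ is live, $C$ is $s$-normal for $\T$ and $u\in C\cap\sigma(\T)$, then $g_u(t)\geq s$ for all $t>b$.
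\end{itemize}

Fix a copy $C$. We construct types $\T_0\geq\T_1\geq\dots$ with sockels $F_i$, numbers $s_0<s_1<\dots$ with $F_i\subseteq s_i$, and copies $C\supseteq C_0\supseteq C_1\supseteq\dots$ with $C_i$ being $s_i$-normal for $\T_i$. Let $\T_0=\langle\{b_0\}\tr x\rangle$, where $b_0\in C$ and $P(b_0,x)$ is the only relation.

Suppose stage $i$ is complete. Put $Y_1=\emptyset$. For $i\geq1$, let $Y_{i+1}\subseteq C_i$ contain one point from each typeset with sockel $s_{i-1}$ which meets $C_{i-1}\cap\sigma(\T_{i-1})$. By Lemma~\ref{lem:freecopy} and normality, these points can be chosen successively, each free over $F_{i-1}$ from $F_i$ and the points chosen before it. Next choose $b_{i+1}\in C_i$, free over $\emptyset$ from $F_i\cup Y_{i+1}$. Extend $\T_i$ to $\T_{i+1}$, with sockel $F_{i+1}=F_i\cup Y_{i+1}\cup\{b_{i+1}\}$, by adding only $P(b_{i+1},x)$ and $Q(y,x)$ for $y\in Y_{i+1}$. No $R$-tuples or $D$-edges arise, so this is a type. Then choose $s_{i+1}$ and $C_{i+1}$.

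For $y\in Y_j$, the relation $P(b_l,y)$ holds only if $l\leq j-2$. So $b_i$ and $b_{i+1}$ are live in $\T_{i+1}$. Let $u\in C_{i+1}\cap\sigma(\T_{i+1})$. Then
\begin{equation}\label{eq:osc}
f_u(s_i)\geq s_{i+1},\qquad\text{and}\qquad f_u(s_{i-1})\leq s_{i+1}\ \text{ if }i\geq1 .
\end{equation}
The first inequality is $(**)$ for $b_i$. The second is witnessed by the point of $Y_{i+1}$ which has the same type as $u$ over $s_{i-1}$.

Given $N$, choose $a\in C_N$ with $a\geq s_N$, free over $\emptyset$ from $F_N$. Extend $\T_N$ to $\S$ by making $a$ a $D$-neighbour of $x$. Take $s\supseteq\iota(\S)$, a copy $C'\subseteq C_N$ which is $s$-normal for $\S$, and $u\in C'\cap\sigma(\S)$. The typeset of $\T_N$ contains a $D$-edge, so by \eqref{eq:normal} and (i) the point $u$ has no $D$-neighbour below $s_N$. Also $b_N$ is live in $\S$. Hence
\[
s_N\leq\delta(u)\leq a<s\leq f_u(s_N).
\]
By \eqref{eq:osc} we have $f_u^{\,j}(0)\leq s_{2j}$ whenever $2j\leq N$, and $f_u^{\,s_0+N}(0)\geq s_N$. Therefore
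\[
N/2<\nu(u)\leq s_0+N+1 .
\]
The number $s_0$ does not depend on $N$. Taking $N=2\cdot4^j$, we see that $\lfloor\log_4\nu\rfloor$ takes every sufficiently large value $j$ on $C$. For each $r$, its residue modulo $r$ is thus a colouring with all $r$ colours on every copy. \qed

\begin{remark}\label{rem:aranda}
Condition (iii) is modelled on a class from \cite{Aranda}. That class has a binary relation $E$ and a ternary relation $H$, and forbids distinct $b,y,u,v$ with $E(y,b)$, $E(y,u)$, $E(y,v)$ and $H(b,u,v)$. It is asked there whether its universal structure has finite big Ramsey degrees.

It does not. Work in the Fra\"{\i}ss\'e limit of the class, and read $Q$ as $E$, $P$ as the converse of $E$, and $R$ as $H$. Then $(**)$, the construction of the $\T_i$, and \eqref{eq:osc} hold with the same proofs. Colour an unrelated pair $a<u$ as above, with $a$ in place of $\delta(u)$, and in the last step let $\S$ be the free successor of $\T_N$ with sockel $F_N\cup\{a\}$. The same estimates show that the unrelated pair has infinite big Ramsey degree.
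\end{remark}

\subsection{Proof of Theorem \ref{thm:inflang}}
Take a graph relation $D$ and oriented graph relations $P_1,P_2,\dots$, with at most one edge or arc on each pair. For each $j$, forbid a $D$-clique of size $j+1$ together with a point $a$ which sends an arc of $P_1\cup\dots\cup P_j$ to every member of the clique. This defines a countable free amalgamation age.

Attach $\mathrm{A}\in\mathfrak{A}$ to the sockel $F$ of a type, as the type prescribes. A forbidden configuration must meet $F$ and have at least two points in $A$. It has $a\in F$, since otherwise a clique point in $F$ would distinguish $a$ from a clique point in $A$. So the existence of such a configuration depends only on the $D$-clique number of $\mathrm{A}$, and does so monotonically. Hence $\UU$ is rank linear.

Let $\tau(u)$ be the least $j$ such that some $a<j$ sends an arc of $P_1\cup\dots\cup P_j$ to $u$. Let $C$ be a copy, $b\in C$ and $j>b+1$. Put $\T=\langle\{b\}\tr x\rangle$ with $P_j(b,x)$. Then $\tau\leq j$ on $\sigma(\T)$, and $\sigma(\T)$ contains a $D$-clique of size $j$. For $a<j-1$, let $X_a$ be the set of points of $\sigma(\T)$ which receive an arc of $P_1\cup\dots\cup P_{j-1}$ from $a$. It contains no clique of size $j$, so it is not full in $\T$. Repeated use of Lemma~\ref{lem:avoid} gives a point $u\in C\cap\sigma(\T)$ outside all the sets $X_a$, and then $\tau(u)=j$. So $\tau$ takes all large values on every copy, and its residues modulo $r$ show that the degree is infinite. \qed

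\begin{example}\label{ex:k4minus}
Let $\UU$ be the homogeneous $3$-uniform hypergraph with at most two edges on any four vertices. Attach a member $\mathrm{A}$ of the age to a sockel $F$ as a type prescribes, with no edge which meets $F$ and contains two points of $A$. A set of four points which meets $F$ and has at least two points in $A$ then carries at most two edges. So $\UU$ has a single rank, and it is indivisible by \cite[Theorem 2.6]{Sauer}.

It is not melding. If $\{b,e,x\}$ and $\{b,u,v\}$ are edges, then $\{u,v\}$ has no translate over $\{b\}$ in $\sigma\langle\{b,e\}\tr x\rangle$. By Theorem~\ref{thm:main} the degrees of the types of $\UU$ are unbounded, although $d(\U)=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aranda} A. Aranda, S. Braunfeld, D. Chodounsk\'y, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, A. Zucker, {\em Type-respecting amalgamation and big Ramsey degrees}, arXiv:2303.12679.

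\bibitem{Balko} M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, L. Vena, A. Zucker, {\em Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. \textbf{28} (2026), 2101--2150.

\bibitem{Dobrinen} N. Dobrinen, {\em Ramsey theory of homogeneous structures: current trends and open problems}, arXiv:2110.00655.

\bibitem{EZS1} M. El-Zahar, N. Sauer, {\em The indivisibility of the homogeneous $K_n$-free graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 162--170.

\bibitem{EZS3} M. El-Zahar, N. Sauer, {\em Ramsey-type properties of relational structures}, Discrete Math. \textbf{94} (1991), 1--10.

\bibitem{EZS2} M. El-Zahar, N. Sauer, {\em On the divisibility of homogeneous directed graphs}, Canad. J. Math. \textbf{45} (1993), 284--294.

\bibitem{EZS4} M. El-Zahar, N. Sauer, {\em Indivisible homogeneous directed graphs and a game for vertex partitions}, Discrete Math. \textbf{291} (2005), 99--113.

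\bibitem{Hu} Y. Hu, {\em Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{HKTZ} J. Hubi\v{c}ka, M. Kone\v{c}n\'y, S. Todor\v{c}evi\'c, A. Zucker, {\em On big Ramsey degrees of universal $\omega$-edge-labeled hypergraphs}, preprint, 2025.

\bibitem{KR} P. Komj\'ath, V. R\"odl, {\em Coloring of universal graphs}, Graphs Combin. \textbf{2} (1986), 55--60.

\bibitem{Liao} C. Liao, {\em On the sunflower property and the galah property}, arXiv:2606.13656.

\bibitem{SaCan} N. Sauer, {\em Canonical vertex partitions}, Combin. Probab. Comput. \textbf{12} (2003), 671--704.

\bibitem{Sauer} N. Sauer, {\em Colouring homogeneous structures}, arXiv:2008.02375.

\bibitem{Tod} S. Todor\v{c}evi\'c, {\em Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}
\end{document}
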